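\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\df}{def}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\lo}{\underline{\gamma}}
\newcommand{\hi}{\overline{\gamma}}

\begin{document}
\title{A Matter of Parity:\\ Mandatory and Blocking Edges in Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which edges of a large random graph belong to every maximum matching, and which belong to none? We answer this question for sparse Erd\H{o}s--R\'enyi graphs of every mean degree, and for random graphs with a generic degree distribution that includes leaves. The answer is decided by a single fair coin: the graph is in one of two explicit phases, and its phase determines the local structure of its maximum matchings. In $G(n,c/n)$ the phases differ exactly when $c>e$. The expected densities of both kinds of edges therefore converge, as Enriquez, Liu, M\'enard, and Perchet conjectured, although the law of large numbers fails. The proof rests on a classification of the exchangeable deficiency functions that are invariant under adding a vertex. We conclude by showing that the local limit of a graph does not suffice to determine these densities.
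\end{abstract}

\section{Introduction}\label{sec:intro}

The size of a maximum matching in a sparse random graph is well understood. \citet{ks1981} found its first-order asymptotics in the Erd\H{o}s--R\'enyi graph $G(n,c/n)$, and \citet{bls2013} showed that in any sparse graph these asymptotics depend only on the local limit. A graph typically has exponentially many maximum matchings, however, and their size does not tell us what they have in common. We say that an edge is \emph{mandatory} if it belongs to every maximum matching, and \emph{blocking} if it belongs to none. We say that a vertex is \emph{free} if some maximum matching misses it. The free vertices determine the Gallai--Edmonds decomposition of the graph.

Two questions arise. First, can the status of an edge or a vertex be read off its surroundings? Second, do the densities of mandatory edges, blocking edges, and free vertices converge as the graph grows?

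\citet{elmp2026} answer both questions affirmatively for edges when the underlying tree recursion has a unique fixed point. In $G(n,c/n)$ this covers $c<e$, and the densities of mandatory and blocking edges converge in probability to $\gamma^2$ and $(1-\gamma)^2$, where $\gamma=e^{-c\gamma}$. Beyond this regime they doubt that a law of large numbers holds. They conjecture that their result extends in expectation, both to Erd\H{o}s--R\'enyi graphs and to generic degree distributions \citep[Section~7.3]{elmp2026}.

This paper proves that the expectations converge and determines the entire limit law. Let $\lo$ be the smallest solution of $x=e^{-ce^{-cx}}$, and let $\hi=e^{-c\lo}$. We show that in $G(n,c/n)$ the densities of free vertices, mandatory edges, and blocking edges converge jointly in distribution to
\[
\bigl(\lo,\ \lo(2\hi-\lo),\ (1-\hi)(1+\hi-2\lo)\bigr)
\qquad\text{or}\qquad
\bigl(\hi,\ \lo^2,\ (1-\hi)^2\bigr),
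\]
each with probability $1/2$. The two outcomes can be far apart. At $c=4$, about $2.8\%$ of the vertices are free in half of the graphs, and about $89.4\%$ are free in the other half.

Our first main result, Theorem~\ref{thm:parity}, explains where the coin comes from. Consider how the number of unmatched vertices responds when we delete finitely many vertices from an infinite exchangeable sample. Suppose that the law of this response is unaffected by attaching a new vertex to the sample. We show that the sampled vertices are then of only three types: deleting one of the first type always lowers the number of unmatched vertices, deleting one of the second type always raises it, and those of the third type all act on one shared parity bit. The intuition is that a new vertex merges any two long-range effects that it touches. A structure that new vertices do not alter can therefore have only one such effect.

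Our second main result, Theorem~\ref{thm:main}, applies this classification to random graphs. It gives the local limit of the graph together with the status of every vertex and edge. The required invariance comes from small components and pendant trees, which occur linearly often and can be rewired without changing any degree. The result holds for every locally Galton--Watson model in which graphs with the same degrees are equally likely, provided that the degree distribution is generic and gives positive mass to leaves. Neither the leaves nor the assumption on equal likelihood can be dropped.

After a review of related work, Section~\ref{sec:model} sets up the model. Section~\ref{sec:global} contains the classification, and Section~\ref{sec:local} the limit theorem. Section~\ref{sec:scope} examines the assumptions, and Section~\ref{sec:conclusion} concludes. Three auxiliary lemmas are proved in Appendix~\ref{app:proofs}, and two calculations appear in Appendix~\ref{app:calc}.

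\subsection{Additional Related Literature}

The threshold $c=e$ goes back to \citet{ks1981}. Above it, repeatedly deleting a leaf together with its neighbor leaves a core of linear size. \citet{afp1998} refined the analysis of this process, and \citet{fp2004} showed that the giant component of the core has a matching that misses at most one vertex. \citet{gkss2023} expect the parity of the order of this component to be asymptotically equidistributed. Heuristically, that parity is our coin. Our proof does not use the core, and we do not prove this identification. The three-valued labels that we use are familiar from leaf removal and from the cavity analysis of \citet{zm2006}.

The closest known phenomenon is due to \citet{cckl2023}. They show that in a sparse square random matrix over $\mathbb{F}_2$, the fraction of coordinates on which the kernel vanishes takes one of two values with equal probability. There the outcome depends on whether a certain submatrix has more rows or more columns. A non-bipartite graph has no such imbalance, and the outcome here changes when a single vertex is deleted.

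Finally, our method borrows three ideas. Studying an exchangeable limit through its invariance under cavity operations is standard for spin glasses \citep{ac1998,panchenko2013}. Lemma~\ref{lem:pin} plays the role of the pinning lemmas of \citet{montanari2008} and \citet{ceghr2020}. Lemma~\ref{lem:surgery} is a switching argument in the tradition of \citet{mckay1985}.

\section{The Model}\label{sec:model}

\paragraph{Matchings and Deficiency}
The \emph{deficiency} $\df(H)$ of a finite graph $H$ is the number of vertices missed by a maximum matching. We have $\df(H-v)=\df(H)-1$ if $v$ is free, and $\df(H-v)=\df(H)+1$ otherwise. If a vertex $z$ has neighborhood $N$, then
\begin{equation}\label{eq:vertex}
\df(H)=\min\Bigl\{\df(H-z)+1,\ \min_{u\in N}\df(H-z-u)\Bigr\},
\end{equation}
and the first term can be omitted when $N\neq\emptyset$. In particular, deleting a leaf together with its neighbor preserves the deficiency. If $H'$ is obtained from $H$ by removing an edge $uv$, then
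\begin{equation}\label{eq:edge}
\df(H)=\min\bigl\{\df(H'),\ \df(H'-u-v)\bigr\}.
\end{equation}
The edge is mandatory exactly when the second term is strictly smaller, and blocking exactly when the first term is strictly smaller.

Let $D$ be the set of free vertices, and let $A$ be the set of vertices outside $D$ that have a neighbor in $D$. By the Gallai--Edmonds theorem \citep[Theorem~3.2.1]{lp1986}, $\df(H)$ is the number of components of $H[D]$ minus $|A|$. We only need the consequence
\begin{equation}\label{eq:ge}
\df(H)\le |D|-|A|.
\end{equation}

\paragraph{Random Graphs}
Fix a distribution $\pi$ on $\{0,1,2,\dots\}$ with finite mean and generating function $\phi$. Throughout, we assume that $\pi_1>0$ and that $\pi_j>0$ for some fixed $j\ge2$. Let $\hat\pi_k=(k+1)\pi_{k+1}/\phi'(1)$. Let $\T$ be the Galton--Watson tree in which the number of children has law $\pi$ at the root and law $\hat\pi$ elsewhere. The \emph{$R$-ball} of a vertex is the rooted subgraph induced by the vertices within distance $R$ of it, each tagged with its degree in the whole graph.

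A sequence of random simple graphs $G_n$ on $[n]$ is \emph{admissible} if the following hold:
\begin{enumerate}
\item[(A1)] Any two graphs that give each vertex the same degree are equally likely.
\item[(A2)] For every $R$, the empirical distribution of the $R$-balls of $G_n$ converges in probability to the law of the $R$-ball of the root of $\T$. The average degree converges in probability to $\phi'(1)$.
\end{enumerate}
For example, $G(n,c/n)$ is admissible with $\pi$ the Poisson distribution of mean $c$. So is a uniformly random simple graph with prescribed degrees whose empirical distribution converges to $\pi$ with bounded second moment \citep[see][]{hofstad2024}.

\paragraph{The Two Constants}
For $x\in[0,1]$, let
\[
f(x)=\frac{\phi'(1-x)}{\phi'(1)}=\sum_k\hat\pi_k(1-x)^k,
\qquad
\Phi(x)=x\phi'(1-x)+\phi(1-x)+\phi\bigl(1-f(x)\bigr)-1.
\]
\citet{bls2013} prove that along any sequence of finite graphs with local limit $\T$, the deficiency per vertex tends to $\max\Phi$. By passing to almost surely convergent subsequences, we get for admissible graphs that
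\begin{equation}\label{eq:bls}
\df(G_n)/n\longrightarrow\max\Phi\quad\text{in probability.}
\end{equation}
Let $\lo$ and $\hi$ be the smallest and the largest maximizer of $\Phi$. They satisfy $f(\lo)=\hi$ and $f(\hi)=\lo$. We call $\pi$ \emph{generic} if $\Phi$ has no other maximizer.\footnote{This condition also appears in \citet{elmp2026}. It allows $\lo=\hi$.} Every Poisson distribution is generic. Its constants are those of Section~\ref{sec:intro}, and they differ exactly when $c>e$. Appendix~\ref{app:calc} verifies these facts.

\paragraph{Labels and Phases}
We use three labels: $\tF$ (free), $\tU$ (undecided), and $\tE$ (essential). The \emph{label rule} maps a finite list of labels to $\tE$ if the list contains an $\tF$, to $\tF$ if all of its entries are $\tE$ (which includes the empty list), and to $\tU$ otherwise.

For $0\le a\le b\le1$, an \emph{$(a,b)$-label} equals $\tF$, $\tU$, or $\tE$ with probability $a$, $b-a$, or $1-b$, respectively. If the rule is applied to a $\hat\pi$-distributed number of independent $(a,b)$-labels, then the result is an $(f(b),f(a))$-label.

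Suppose that $f(b)=a$ and $f(a)=b$. By Kolmogorov's extension theorem, we can then label the directed edges of $\T$ so that two properties hold. First, the label of $u\to v$ results from applying the rule to the labels of the edges $w\to u$ with $w\ne v$. Second, given the $R$-ball of the root, the edges entering it carry independent $(a,b)$-labels. Label each vertex by applying the rule to all edges that enter it. Given a \emph{phase} $\sigma\in\{0,1\}$, we mark the vertices and edges according to Table~\ref{tab:marks}, and denote the marked tree by $\T(a,b,\sigma)$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & Even phase ($\sigma=0$) & Odd phase ($\sigma=1$)\\
\hline
Free vertex & $\tF$ & $\tF$ or $\tU$\\
Mandatory edge & $\{\tF,\tF\}$ or $\{\tF,\tU\}$ & $\{\tF,\tF\}$\\
Blocking edge & $\{\tE,\tE\}$ or $\{\tE,\tU\}$ & $\{\tE,\tE\}$\\
\hline
\end{tabular}
\caption{The marks in each phase. An edge has two labels, one per direction.}
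\label{tab:marks}
\end{table}

\section{Global Structure: Even vs.\ Odd}\label{sec:global}

Our first main result concerns the joint effect of deleting several vertices. A \emph{profile} on a set of \emph{points} is an integer-valued function $\delta$ on its finite subsets with the following property: for every finite set $B$ of points there is a finite graph $H$, whose vertices include $B$, such that
\[
\delta(S)=\df(H-S)-\df(H)\qquad\text{for all }S\subseteq B.
\]
A point $u\notin S$ is \emph{free at $S$} if $\delta(S\cup\{u\})=\delta(S)-1$. It has \emph{type} $\tF$ if it is free at every finite $S\not\ni u$, type $\tE$ if it is free at no such $S$, and type $\tU$ otherwise. We use the same letters for the sets of points of each type.

Given a finite nonempty set $N$ of points, we may \emph{attach} a new vertex to $N$ and then forget the points of $N$. By \eqref{eq:vertex}, the resulting profile on the remaining points is
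\[
\delta^N(S)=\min_{u\in N}\delta(S\cup\{u\})-\min_{u\in N}\delta(\{u\}).
\]
Attachments to disjoint sets commute, and attaching to a single point amounts to deleting it. A random profile on $\N$ is \emph{exchangeable} if its law is invariant under permutations of the points. It is \emph{$k$-stationary} if, whenever $|N|=k$, the profile $\delta^N$ has the same law as $\delta$ once its points are renumbered in increasing order.

\begin{theorem}[Stationary Profiles Have a Single Parity Bit]\label{thm:parity}
Let $\delta$ be an exchangeable random profile on $\N$ that is $1$-stationary and $j$-stationary for some $j\ge2$. There are random variables $0\le a\le b\le1$ and $\sigma\in\{0,1\}$ such that both of the following hold:
\begin{enumerate}
\item Given $(a,b)$, the types of the points are independent $(a,b)$-labels, and $\sigma$ is a fair coin that is independent of them.
\item Almost surely, for every finite $S$,
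\begin{equation}\label{eq:form}
\delta(S)=|S\cap\tE|-|S\cap\tF|+(-1)^{\sigma}\bigl(|S\cap\tU|\bmod 2\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $a=b$, then no point has type $\tU$, and we let $\sigma$ be an auxiliary independent coin. If $a<b$, then $\sigma$ is determined by $\delta$: a point of type $\tU$ is free at $\emptyset$ exactly when $\sigma=1$.
\end{remark}

We say that a profile as in \eqref{eq:form} has \emph{parity form} with phase $\sigma$. Two examples show how this form arises, and why both stationarity assumptions matter.

\begin{example}[One Clique]
An isolated vertex has type $\tF$, and a vertex with a private leaf has type $\tE$. The vertices of a large clique have type $\tU$, and the phase is the parity of the order of the clique. Deleting one of them changes the phase, so $1$-stationarity requires the two phases to be equally likely.
\end{example}

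\begin{example}[Two Cliques]
Assign each point at random to one of two large cliques whose orders have independent uniform parities. This profile is exchangeable and $1$-stationary, but it has two parity bits. Now attach a vertex to one point of each clique. Afterwards, the deficiency depends only on the sum of the two bits. The profile is therefore not $2$-stationary.
\end{example}

The proof shows that every long-range effect other than a single parity bit is unstable in a similar way. It uses two facts about alternating paths, which we prove in Appendix~\ref{app:proofs}.

\begin{lemma}[Large Changes Require Robust Vertices]\label{lem:pin}
Let $v_1,\dots,v_K$ be distinct vertices of a finite graph $H$. Write $V$ for their set, $V_{<i}=\{v_1,\dots,v_{i-1}\}$, and $V_{>i}=\{v_{i+1},\dots,v_K\}$.
\begin{enumerate}
\item For every $S\subseteq V$, the difference $\df(H)-\df(H-S)$ is at most the number of indices $i$ such that $v_i$ is free in $H-W$ for every $W\subseteq V_{<i}$.
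\item The difference $\df(H-V)-\df(H)$ is at most the number of indices $i$ such that $v_i$ is free in $H-V_{>i}-W$ for no $W\subseteq V_{<i}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[One Deletion Suffices]\label{lem:one}
Suppose that no vertex of $S\cup\{v\}$ is free in $H$, and that $v\notin S$ is free in $H-S$. Then $v$ is free in $H-w$ for some $w\in S$.
\end{lemma}

We first treat the case in which all points are undecided.

\begin{lemma}[Undecided Points Move Together]\label{lem:key}
Let $\eta$ satisfy the assumptions of Theorem~\ref{thm:parity}, and suppose that almost surely all of its points have type $\tU$. Then $\eta(S)=(-1)^\sigma(|S|\bmod2)$ for all $S$, where $\sigma$ is a fair coin.
\end{lemma}

\begin{proof}
Let $p_k$ be the probability that at least one of the points $1,\dots,k$ is free at $\emptyset$. Let $\alpha_i$ be the probability that point $i$ is free at every subset of $[i-1]$, and let $\beta_i$ be the probability that it is free at none of them. By exchangeability, $\alpha_i$ and $\beta_i$ decrease to the probabilities of types $\tF$ and $\tE$, respectively. Thus both tend to $0$.

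Partition $[jK]$ into $K$ blocks of size $j$, and attach a vertex to each block in turn. An attachment lowers the deficiency by $1$ if its block contains a point that is currently free, and raises it by $1$ otherwise. By $j$-stationarity, the expected total change is $K(1-2p_j)$. The total change also equals the minimum of $\eta(S)$ over the sets $S$ that contain one point from each block. The first part of Lemma~\ref{lem:pin} therefore gives
\[
K(2p_j-1)\le\sum_{i=1}^{jK}\alpha_i=o(K),
\]
and so $p_j\le1/2$.

Next, delete the points $1,\dots,K$ in turn. By $1$-stationarity, $\Ex\,\eta([K])=K(1-2p_1)$. Also by $1$-stationarity, deleting the points $i+1,\dots,K$ does not alter the law of the profile on $[i]$. The second part of Lemma~\ref{lem:pin} therefore gives
\[
K(1-2p_1)\le\sum_{i=1}^{K}\beta_i=o(K),
\]
and so $p_1\ge1/2$.

Since $p_1\le p_2\le p_j$, we get $p_1=p_2=1/2$. Hence, almost surely, either all points are free at $\emptyset$ or none is. By $1$-stationarity the same holds at every finite $S$, for the points outside $S$. Call $S$ \emph{odd} in the former case and \emph{even} in the latter. Each $S$ is even with probability $1/2$.

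Suppose that $\emptyset$ and $\{1\}$ are both even. Then $\eta(\{1,v\})=2$ for every $v\neq1$, so point $1$ is not free at $\{v\}$, and $\{v\}$ is even as well. By Lemma~\ref{lem:one}, no point is then free at any set, which contradicts the assumption on the types. The events that $\emptyset$ is even and that $\{1\}$ is even are thus almost surely disjoint. As each has probability $1/2$, almost surely exactly one of them occurs. By $1$-stationarity and exchangeability, exactly one of $S$ and $S\cup\{u\}$ is even for every $S$ and every $u\notin S$. The claim follows, with $\sigma=0$ if $\emptyset$ is even and $\sigma=1$ otherwise.
\end{proof}

It remains to show that the undecided points of a stationary profile form a stationary profile of their own.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
By an \emph{operation on $N$} we mean either attaching a vertex to a set $N$ of size $1$ or $j$, or merely forgetting the points of a finite set $N$. Every operation preserves the law of $\delta$. By the formula for $\delta^N$, a point outside $N$ of type $\tF$ keeps this type, and likewise for type $\tE$. The probability of each type is unchanged, so almost surely every point outside $N$ keeps its type.

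The sequence of types is exchangeable. Let $a$ and $1-b$ be the limiting frequencies of $\tF$ and $\tE$ in it. These frequencies are unaffected by operations and by finite permutations, so the assumptions of the theorem continue to hold conditionally on $(a,b)$. We may thus assume that $(a,b)$ is constant. The types are then independent $(a,b)$-labels by de Finetti's theorem. If $a=b$ we are done, so assume that $a<b$.

We claim that the outcome of an operation is independent of the types that it consumes. Fix an operation on $N$ and a finite set $B$ disjoint from $N$. Let $Y$ be the indicator of an event that is determined by the types of $B$ and by the restriction to $B$ of the resulting profile. Let $Z$ be the indicator that $N$ has a given pattern of types. Take $t$ disjoint copies $N_1,\dots,N_t$ of $N$ outside $B$, with corresponding indicators $Z_1,\dots,Z_t$. Let $Y_t$ be defined like $Y$, but after the operation has been performed on all $t$ copies.

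We have $\Ex Y_t=\Ex Y$. We also have $\Ex[Y_tZ_l]=\Ex[YZ]$ for each $l$, because we may perform the other $t-1$ operations first, and they preserve both the law and the types. The $Z_l$ are independent, so averaging over $l$ gives
\[
\Ex[YZ]=\Ex\Bigl[Y_t\cdot\frac1t\sum_{l=1}^tZ_l\Bigr]=\Ex Y\cdot\Ex Z+O(t^{-1/2}).
\]
Letting $t\to\infty$ proves the claim.

Let $\eta$ be the restriction of $\delta$ to its points of type $\tU$, renumbered in increasing order. Removing the points of the other two types one at a time shows that $\delta(S)$ equals $|S\cap\tE|-|S\cap\tF|$ plus the value of $\eta$ on $S\cap\tU$. In particular, every point of $\eta$ has type $\tU$ in $\eta$.

The claim, applied to forgetting, shows that $\eta$ is independent of the sequence of types. It also shows that $\eta|_{[r]}$ has the law of $\delta|_{[r]}$ given $[r]\subseteq\tU$. Hence $\eta$ is exchangeable. Now let $N$ be disjoint from $[r]$ and of size $1$ or $j$. The claim, applied to attaching, shows that the following four laws coincide:
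\[
\eta^N|_{[r]},\qquad
\bigl(\delta^N|_{[r]}\ \big|\ [r]\cup N\subseteq\tU\bigr),\qquad
\bigl(\delta^N|_{[r]}\ \big|\ [r]\subseteq\tU\bigr),\qquad
\bigl(\delta|_{[r]}\ \big|\ [r]\subseteq\tU\bigr).
\]
The last of these is the law of $\eta|_{[r]}$. So $\eta$ is $1$-stationary and $j$-stationary, and Lemma~\ref{lem:key} completes the proof.
\end{proof}

\section{Local Structure: Mandatory vs.\ Blocking}\label{sec:local}

We now return to random graphs. A \emph{marked} $R$-ball of $G_n$ additionally records which of its vertices are free in $G_n$, and which of its edges are mandatory or blocking in $G_n$.

\begin{theorem}[A Fair Coin Decides the Local Structure]\label{thm:main}
Let $(G_n)$ be admissible with a generic degree distribution $\pi$, and let $\sigma$ be a fair coin.
\begin{enumerate}
\item For every $R$, the empirical distribution of the marked $R$-balls of $G_n$ converges in distribution to the conditional law, given $\sigma$, of the marked $R$-ball of the root of $\T(\lo,\hi,\sigma)$.
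\item The fraction of vertices that are free, the fraction of edges that are mandatory, and the fraction of edges that are blocking converge jointly in distribution to
\[
\begin{cases}
\bigl(\phi(1-\hi),\ \ \lo(2\hi-\lo),\ \ (1-\hi)(1+\hi-2\lo)\bigr)&\text{if }\sigma=0,\\[2pt]
\bigl(\phi(1-\lo),\ \ \lo^2,\ \ (1-\hi)^2\bigr)&\text{if }\sigma=1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The fractions are bounded, so we may average over the two phases.

\begin{corollary}[The Expectations Converge]\label{cor:exp}
In the setting of Theorem~\ref{thm:main}, the expected fractions of mandatory and blocking edges converge to $\lo\,\hi$ and $(1-\lo)(1-\hi)$, respectively. The fractions themselves converge in probability to constants if and only if $\lo=\hi$. In $G(n,c/n)$, this is the case if and only if $c\le e$.
\end{corollary}

\begin{remark}\label{rmk:nongeneric}
Genericity is used only to identify the constants. For any $\pi$ as in Section~\ref{sec:model}, every subsequential limit is described by $\T(a,f(a),\sigma)$, where $a\le f(a)$ is a possibly random maximizer of $\Phi$ and $\sigma$ is an independent fair coin.
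\end{remark}

The proof has three steps. We show that a random piece of $G_n$ sees the same profile regardless of its shape, deduce that this profile is stationary, and then rebuild the piece from its boundary.

A \emph{pattern} is a finite forest $T$ together with a number $d(v)\ge\deg_T(v)$ for each of its vertices, such that $\pi_{d(v)}>0$. We give $v$ a total of $d(v)-\deg_T(v)$ \emph{stubs}, and number all stubs $1,\dots,m$. A \emph{copy} of $T$ in a graph $G$ is an embedding that sends each $v$ to a vertex of degree $d(v)$, together with a bijection between the remaining edges at that vertex and the stubs of $v$. We require the far endpoints of these edges to be $m$ distinct vertices outside the image of $T$, and call them the \emph{ports} of the copy.

\begin{lemma}[Every Pattern is Abundant]\label{lem:count}
Let $T$ be a pattern with $s$ components. The number of its copies in $G_n$, divided by $n^s$, is bounded and converges in probability to a positive constant. Moreover, independent uniformly random copies of its components form a copy of $T$ with probability tending to $1$.
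\end{lemma}

Choose a uniformly random copy of $T$ in $G_n$ and delete its vertices. Let $\delta_{n,T}$ be the profile of the remaining graph on the ports, viewed as a function on the subsets of $[m]$.\footnote{If there is no copy, define $\delta_{n,T}$ to be an arbitrary profile. This event has vanishing probability.}

\begin{lemma}[The Shape of a Pattern is Irrelevant]\label{lem:surgery}
If the patterns $T$ and $T'$ have the same number of stubs, then the total variation distance between the laws of $\delta_{n,T}$ and $\delta_{n,T'}$ tends to $0$.
\end{lemma}

\begin{proof}
Let $\bar T$ be obtained from $T$ by placing a new leaf at each stub, and define $\bar T'$ likewise. These are patterns because $\pi_1>0$. They have no stubs, so each of their copies is a union of components.

Let $X$ be the set of pairs consisting of a graph on $[n]$ and a copy of $T\sqcup\bar T'$ in it. Let $X'$ be the corresponding set for $\bar T\sqcup T'$. Given an element of $X$, for each $i\in[m]$ reconnect the $i$th stub of $T$ to the $i$th new leaf of $\bar T'$, and the $i$th stub of $T'$ to the $i$th port. This is a bijection from $X$ to $X'$. It preserves the degree of every vertex, the ports, and the graph outside the copy.

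Give each pair a probability proportional to the probability of its graph. By (A1), the bijection preserves these probabilities. So the profile on the ports, after deleting the copy, has the same law in $X$ and in $X'$.

Compare the law on $X$ with the law obtained by sampling $G_n$ and then a uniformly random copy. The density of the former with respect to the latter is the number of copies divided by its mean, which tends to $1$ in $L^1$ by Lemma~\ref{lem:count}. The same lemma shows that the $T$-part of a uniformly random copy is asymptotically a uniformly random copy of $T$. Finally, deleting the components that form $\bar T'$ does not affect the profile. The profile in $X$ is therefore within $o(1)$ of $\delta_{n,T}$ in total variation. Symmetrically, the profile in $X'$ is within $o(1)$ of $\delta_{n,T'}$.
\end{proof}

A \emph{cap} is the pattern that consists of a vertex with $d=j$, which has $j-1$ leaves and one stub. Deleting a cap changes the deficiency by exactly $j-2$, whichever vertices outside the cap have been deleted. Hence the profile for the pattern of $m$ caps is simply the profile of $G_n$ itself on their $m$ ports.

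There are finitely many profiles on $[m]$. So every subsequence has a further subsequence along which these profiles converge in law for all $m$. The limits are consistent by Lemma~\ref{lem:count}, and they define an exchangeable random profile $\delta$ on $\N$. We fix such a subsequence from now on. By Lemma~\ref{lem:surgery},
\begin{equation}\label{eq:limit}
\delta_{n,T}\longrightarrow\delta|_{[m]}\quad\text{in law, for every pattern $T$ with $m$ stubs.}
\end{equation}

Apply \eqref{eq:limit} to the pattern that consists of $m$ caps and one vertex with $k\in\{1,j\}$ stubs. Attaching a vertex to the last $k$ ports restores the deleted vertex, and so yields the profile for $m$ caps. It follows that $\delta$ is $1$-stationary and $j$-stationary. By Theorem~\ref{thm:parity}, it has parity form, and we let $a$, $b$, and $\sigma$ be as in that theorem.

\begin{lemma}[The Parity Form Propagates]\label{lem:build}
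Consider a profile in parity form.
\begin{enumerate}
\item Add a vertex $z$ adjacent to a finite, possibly empty, set $N$ of points. Make $z$ a point and forget $N$. The new profile has parity form, and the type of $z$ is given by the label rule applied to the types in $N$. The phase changes exactly when $z$ has type $\tU$.
\item Add an edge between two points $u$ and $v$, and forget them. The new profile has parity form. Whether the edge is mandatory or blocking is given by Table~\ref{tab:marks}, applied to the types of $u$ and $v$ and to the new phase.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the old phase. Up to an additive constant, the old profile equals
\[
h(S)=|S\cap\tE|-|S\cap\tF|+\bigl((|S\cap\tU|+\tau)\bmod2\bigr).
\]
In the first part, \eqref{eq:vertex} shows that, up to the same constant, the deficiency of the new graph is given by
\[
h'(S\cup\{z\})=h(S),\qquad h'(S)=\min\Bigl\{h(S)+1,\ \min_{u\in N}h(S\cup\{u\})\Bigr\},
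\]
where $S$ avoids $N\cup\{z\}$. If $N$ meets $\tF$, then $h'(S)=h(S)-1$, so $z$ acts as a point of type $\tE$. If $N\subseteq\tE$, then $h'(S)=h(S)+1$, so $z$ acts as a point of type $\tF$. Otherwise $h'(S)=h(S\cup\{u\})$ for any $u\in N\cap\tU$. In this case $h'$ is given by the formula for $h$ with phase $1-\tau$ and with $z$ counted in $\tU$.

In the second part, let $\theta(S)=h(S\cup\{u,v\})-h(S)$. By \eqref{eq:edge}, we have $h'(S)=h(S)+\min\{0,\theta(S)\}$. The edge is mandatory exactly when $\theta(\emptyset)=-2$, and blocking exactly when $\theta(\emptyset)=2$.

For the types $\{\tF,\tF\}$, $\{\tE,\tE\}$, $\{\tF,\tE\}$, and $\{\tU,\tU\}$, the function $\theta$ is constantly $-2$, $2$, $0$, and $0$, respectively, and the phase is unchanged. For $\{\tE,\tU\}$ we have $\theta\ge0$, so the phase is unchanged, and $\theta(\emptyset)=2$ exactly when $\tau=0$. For $\{\tF,\tU\}$ we have $\theta\le0$, so $h'(S)=h(S\cup\{u,v\})$ and the phase changes. Here $\theta(\emptyset)=-2$ exactly when $\tau=1$, that is, when the new phase is $0$.
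\end{proof}

\begin{lemma}[The Type Frequencies Solve the Tree Recursion]\label{lem:fixed}
Almost surely, $f(b)=a$ and $f(a)=b$.
\end{lemma}

\begin{proof}
Choose a uniformly random copy of $2r$ caps. By (A2), the degrees of the last $r$ ports are asymptotically $k_1+1,\dots,k_r+1$, where the $k_i$ are independent with law $\hat\pi$. Condition on these degrees, and enlarge each of the last $r$ caps by its port. Up to $o(1)$ in total variation, we obtain a uniformly random copy of a pattern with $r+\sum_ik_i$ stubs.

By \eqref{eq:limit}, $\delta|_{[2r]}$ therefore has the same law as the profile $\tilde\delta$ on $2r$ points that is built from $\delta$ as follows. Keep $r$ points. Then draw the $k_i$ independently of $\delta$, and create $r$ new points, the $i$th of which is adjacent to $k_i$ unused points. By Lemma~\ref{lem:build}, $\tilde\delta$ has parity form. Given $(a,b)$, its last $r$ types are independent $(f(b),f(a))$-labels.

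In a finite profile in parity form, the points that are free at every set are those of type $\tF$, and the points that are free at no set are those of type $\tE$. There is at most one exception, which occurs if exactly one point has type $\tU$. For each of these two properties, take its frequency among the last $r$ points minus its frequency among the first $r$ points. As $r\to\infty$, this pair of differences tends in probability to $(0,0)$ for $\delta|_{[2r]}$, and to $\bigl(f(b)-a,\ b-f(a)\bigr)$ for $\tilde\delta$. The two limits must have the same law.
\end{proof}

The tree $\T(a,b,\sigma)$ is thus well defined, and we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $R$, and choose $s$ independent uniformly random vertices of $G_n$. By (A2), their $R$-balls are asymptotically independent copies of the $R$-ball of the root of $\T$. Condition on these balls being given trees $T_1,\dots,T_s$, and let $T$ be the pattern that they form, with $m$ stubs. After a random choice of isomorphisms and of the assignment of stubs, the balls form a uniformly random copy of $T$, up to $o(1)$ in total variation.

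By \eqref{eq:vertex} and \eqref{eq:edge}, all marks in this copy are determined by $\delta_{n,T}$. By \eqref{eq:limit}, they converge in law to the marks that we get by connecting the stubs of $T$ to the points $1,\dots,m$ of $\delta$.

Label the edge entering each stub by the type of its point, and extend the labels to $T$ by the label rule. Add each tree one vertex at a time, from its boundary towards its root. By Lemma~\ref{lem:build}, the profile that remains on the points beyond $m$ has parity form, and its phase $\sigma^*$ is $\sigma$ plus a function of the types of $1,\dots,m$, modulo $2$. Given $(a,b)$, the phase $\sigma^*$ is therefore a fair coin that is independent of the labels.

If $a<b$, then the remaining points include points of type $\tU$. So $\sigma^*$ is determined by the remaining profile, and it does not depend on the order in which $T$ is added. To find the mark of a vertex, add all other trees first, and then add its own tree from the boundary towards that vertex. To find the mark of an edge, add the two sides of its tree towards its endpoints, and add the edge last. In both cases Lemma~\ref{lem:build} shows that the mark is given by Table~\ref{tab:marks} with phase $\sigma^*$. If $a=b$, then no label is $\tU$, and the same conclusion holds because the phase plays no role.

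We have shown that the $s$ marked balls converge in law to $s$ marked balls that, given $(a,b,\sigma^*)$, are independent samples from $\T(a,b,\sigma^*)$. The triple $(a,b,\sigma^*)$ has the law of $(a,b,\sigma)$. As $s$ is arbitrary, all joint moments of the frequencies of marked $R$-balls converge. Hence their empirical distribution converges in distribution to the conditional law, given $(a,b,\sigma)$, of the marked $R$-ball of $\T(a,b,\sigma)$.

We next identify $a$. In the even phase, the root is free exactly when all labels entering it are $\tE$, which has probability $\phi(1-b)$. A neighbor $u$ of the root is free exactly when the edge from $u$ to the root is labeled $\tF$ and the reverse edge is labeled $\tE$. So the root has a free neighbor exactly when at least two labels entering it are $\tF$, and in that case it is not free itself. Therefore $(|D|-|A|)/n$ converges in distribution to a random variable that on the event $\{\sigma=0\}$ equals
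\[
\phi(1-b)-\bigl(1-\phi(1-a)-a\phi'(1-a)\bigr)=\Phi(a),
\]
where we used $b=f(a)$. By \eqref{eq:ge} and \eqref{eq:bls}, this random variable is almost surely at least $\max\Phi$. Since $\sigma$ is independent of $a$, it follows that $a$ is almost surely a maximizer of $\Phi$. This proves Remark~\ref{rmk:nongeneric}. If $\pi$ is generic, then $a\le b=f(a)$ forces $(a,b)=(\lo,\hi)$. The limit is then the same along every subsequence, which proves the first part.

For the second part, note that the root has label $\tF$ with probability $\phi(1-\hi)$, and label $\tF$ or $\tU$ with probability $\phi(1-\lo)$. Next, consider the expected number of edges at the root that carry a given ordered pair of labels. By size-biasing, it is $\phi'(1)$ times the probability of that pair under two independent $(\lo,\hi)$-labels. Table~\ref{tab:marks} now yields the stated values. We may pass from balls to edge counts because, by (A2), for every $\varepsilon>0$ there is an $L$ such that with high probability at most $\varepsilon n$ edges meet vertices of degree above $L$.
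\end{proof}

\section{What Makes the Coin Fair}\label{sec:scope}

\subsection{The Choice of Model: Random Wiring vs.\ Local Convergence}

The limiting size of a maximum matching depends only on the local limit of the graph. So do the densities of mandatory and blocking edges in the regime treated by \citet{elmp2026}. It is natural to ask whether (A2) alone also implies Corollary~\ref{cor:exp}. Theorem~\ref{thm:main} itself shows that it does not.

\begin{example}[The Same Local Limit with Different Densities]
Let $c>e$, and condition $G(n,c/n)$ on having fewer than $(\lo+\hi)n/2$ free vertices. This event has probability tending to $1/2$, so the conditioned graphs still satisfy (A2). Their fraction of mandatory edges converges in probability to $\lo(2\hi-\lo)$. If we condition on the complementary event, then it converges to $\lo^2$. Alternating between the two sequences gives graphs with the same local limit for which even the expected fraction does not converge.
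\end{example}

An extension in expectation to generic degree distributions must therefore restrict how the graph is wired, as (A1) does.

\subsection{The Role of Leaves: Random vs.\ Fixed Parity}

Leaves allow a vertex to move between a small component and the bulk of the graph while all degrees stay the same. Without them, the phase may be fixed by the number of vertices.

\begin{example}[Cubic Graphs are Always Even]
A uniformly random cubic graph on an even number of vertices satisfies (A1) and (A2), but $\pi_1=0$. Here $f(x)=(1-x)^2$, and the maximizers of $\Phi$ are $0$ and $1$. In the odd phase, every vertex would be free. However, the graph is $3$-connected with high probability \citep[see][]{wormald1999}. By Petersen's theorem it then has a perfect matching, and no vertex is free.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The size of a maximum matching in a sparse random graph is governed by local information. What its maximum matchings have in common is governed by local information and one additional bit. When the tree recursion leaves a positive fraction of the vertices undecided, this bit changes the status of linearly many vertices and edges, although it has no effect on the limiting size of the matching.

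Two questions remain. For a non-generic degree distribution, Remark~\ref{rmk:nongeneric} does not say which maximizers of $\Phi$ are selected, or with what probabilities. For a distribution without leaves, our argument does not apply, and one would like to know when the phase is still random.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
Call a set of vertices \emph{avoidable} if some maximum matching of $H$ misses all of it. The vertex sets of the maximum matchings are the bases of a matroid \citep{ef1965}, and the avoidable sets are the independent sets of its dual. In this dual matroid, let $B$ consist of those $v_i$ that are not spanned by $V_{<i}$. Then $B$ is a largest avoidable subset of $V$.

Let $S\subseteq V$, and take a maximum matching of $H-S$. By repeated augmentation, some maximum matching of $H$ covers all vertices that it covers. The latter matching misses at most $|B|$ vertices in $S$ and at most $\df(H-S)$ vertices outside $S$. Hence $\df(H)-\df(H-S)\le|B|$.

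For the first part, it remains to show that every $v_i\in B$ is free in $H-W$ whenever $W\subseteq V_{<i}$. Let $W'$ be a maximal avoidable subset of $W$. Since $W$ does not span $v_i$, some maximum matching $M$ of $H$ misses $W'\cup\{v_i\}$. Let $M'$ be a maximum matching of $H-W$. If it misses $v_i$ we are done. Otherwise, let $P$ be the path of $M\triangle M'$ that starts at $v_i$.

Since $M$ has no augmenting path, $P$ ends with an edge of $M$, at a vertex $w$ that $M'$ misses. All other vertices of $P$ are covered by $M'$, and so lie outside $W$. If $w\in W$, then $M\triangle P$ is a maximum matching that misses $W'\cup\{w\}$, contrary to the maximality of $W'$. Thus $P$ lies in $H-W$, and $M'\triangle P$ is a maximum matching of $H-W$ that misses $v_i$.

For the second part, attach a new leaf $\ell_i$ to each $v_i$, and call the resulting graph $H^+$. For every $J\subseteq[K]$,
\[
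\df\bigl(H^+-\{\ell_l:l\in J\}\bigr)=\df\bigl(H-\{v_l:l\notin J\}\bigr).
\]
So for $J\subseteq[i-1]$, the leaf $\ell_i$ is free in $H^+-\{\ell_l:l\in J\}$ exactly when $v_i$ is not free in $H-\{v_l:l\notin J\cup\{i\}\}$. Now apply the first part to $H^+$ and to $\ell_1,\dots,\ell_K$, with $S$ the set of all these leaves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $M$ be a maximum matching of $H$, and let $M'$ be a maximum matching of $H-S$ that misses $v$. Let $P$ be the path of $M\triangle M'$ that starts at $v$. It begins with an edge of $M$. It also ends with an edge of $M$, since otherwise $M\triangle P$ would be a maximum matching that misses $v$. Its last vertex $w$ lies in $S$, since otherwise $P$ would augment $M'$ in $H-S$. The matching $M\triangle P$ has $|M|-1$ edges and misses $v$ and $w$. As $w$ is not free in $H$, it is a maximum matching of $H-w$.
\end{proof}

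\begin{proof}[Proof of Lemma~\ref{lem:count}]
Suppose first that $T$ is a tree, and choose a root for it. All degrees in $T$ are prescribed, so the number of copies whose root is a given vertex of $G_n$ is bounded. This number is a function of a ball of fixed radius around that vertex. By (A2), its average over the vertices converges in probability to its expectation at the root of $\T$. The expectation is positive because $\pi_{d(v)}>0$ for every $v$.

In general, copies of the $s$ components form a copy of $T$ unless two of their roots are within a fixed distance $R$ of each other. By (A2), for every $\varepsilon>0$ there is an $L$ such that with high probability all but $\varepsilon n$ vertices have at most $L$ vertices in their $R$-ball. So the number of pairs of vertices within distance $R$ is $o(n^2)$ in probability, and the claims follow.
\end{proof}

\section{Calculations for Section~\ref{sec:model}}\label{app:calc}

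Let $g=f\circ f$. For $x\in(0,1)$, differentiation gives
\[
\Phi'(x)=\phi''(1-x)\bigl(g(x)-x\bigr),
\]
and $\phi''(1-x)>0$. Since $0<\hat\pi_0<1$, we have $g(0)=\hat\pi_0>0$ and $g(1)=f(\hat\pi_0)<1$. Every maximizer of $\Phi$ is therefore an interior fixed point of $g$. At such a point,
\[
\Phi(x)=\phi'(1)\,xf(x)+\phi(1-x)+\phi\bigl(1-f(x)\bigr)-1=\Phi\bigl(f(x)\bigr).
\]
So the decreasing function $f$ permutes the maximizers, and it exchanges $\lo$ and $\hi$.

For the Poisson distribution, $f(x)=e^{-cx}$ and $g'(x)=c^2ye^{-cy}$ with $y=e^{-cx}$. Thus $g'\le c/e$, with equality for at most one $x$. If $c\le e$, then $g(x)-x$ is strictly decreasing, and $\Phi$ has a unique maximizer.

Now let $c>e$, and let $\gamma$ be the fixed point of $f$. From $c=c\gamma e^{c\gamma}$ we get $c\gamma>1$, and so $g'(\gamma)=(c\gamma)^2>1$. Hence $g(x)-x$ has a zero on each side of $\gamma$. The equation $g'(x)=1$ has at most two solutions, so these three zeros are the only ones. The signs of $\Phi'$ on the four intervals that they define are $+,-,+,-$. So $\Phi$ has exactly two local maxima, at the smallest and the largest fixed point of $g$. The function $f$ exchanges them, and both are therefore global maxima.

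\end{document}
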